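# Every divisible group can be Ext(G, ℤ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is consistent, relative to ZFC alone, that every divisible abelian group is isomorphic to $\operatorname{Ext}(G,\mathbb Z)$ for some torsion-free group $G$. Thus divisibility is the only restriction that ZFC places on the isomorphism types of these groups. In the same model, $\aleph_\omega$ is a strong limit, and there is a non-Whitehead group of size $\aleph_\omega$ all of whose smaller subgroups are Whitehead.

## 1. Introduction

All groups are abelian, and $\operatorname{Ext}(G)$ means $\operatorname{Ext}^1_{\mathbb Z}(G,\mathbb Z)$. A group $G$ is *Whitehead* if $\operatorname{Ext}(G)=0$. It is *$\theta$-free* if its subgroups of size less than $\theta$ are free. For torsion-free $G$, the group $\operatorname{Ext}(G)$ is divisible, so
$$\operatorname{Ext}(G)\cong\mathbb Q^{(\nu_0)}\oplus\bigoplus_p\mathbb Z(p^\infty)^{(\nu_p)}.$$
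The problem of determining the possible structure of $\operatorname{Ext}(G)$ goes back to Fuchs in 1958; see [SaS].

### Previous results

- Hiller, Huber and Shelah [HHS] realized in ZFC every sequence in which $\nu_0$ is an infinite power of two and each $\nu_p\le\nu_0$ is finite or a power of two.
- Shelah and Strüngmann [SS2], building on [MS], used a supercompact cardinal to obtain a model in which no other nonzero sequence occurs. This determines the *smallest* possible class of groups $\operatorname{Ext}(G)$.
- In $L$, a nonfree torsion-free group has $\nu_p\le\nu_0=2^\theta$ for some infinite $\theta$ [HHS]. Mekler, Rosłanowski and Shelah [MRS], extending [SaS], realized all such sequences in $L$ for regular uncountable $\theta$ below the first weakly compact cardinal. The singular case is treated in [SS1].
- Shelah [S1] showed that each countable divisible group is consistently of the form $\operatorname{Ext}(G)$. Eklof and Shelah [ES] obtained further examples of size $\aleph_2$. Both constructions concern groups $G$ of size $\aleph_1$.

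### New results

We determine the *largest* possible class. Consider the following realization principle.

> **(R)** For every torsion-free group $E$, every subgroup $U\subseteq\operatorname{Ext}(E)$ and every uncountable cardinal $\theta$, there are a $\theta$-free group $G$ and an epimorphism $\pi:G\to E$ such that $\pi^*:\operatorname{Ext}(E)\to\operatorname{Ext}(G)$ is surjective with kernel $U$.

**Theorem A.** If ZFC is consistent, then so is ZFC + (R).

**Theorem B.** Assume (R), and let $D$ be any divisible group.

1. For every uncountable $\theta$ there is a $\theta$-free group $G$ with $\operatorname{Ext}(G)\cong D$.
2. Suppose $D\ne0$ and $\rho$ is an infinite regular cardinal. For arbitrarily large singular strong limit cardinals $\nu$ of cofinality $\rho$, there is a group $H$ of size $\nu$ such that $\operatorname{Ext}(H)\cong D$ and every subgroup of smaller size is Whitehead.

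**Theorem C.** The model for Theorem A can be chosen so that $\aleph_\omega$ is a strong limit and B(2) holds with $\nu=\aleph_\omega$ and $D=\mathbb Q/\mathbb Z$.

For an arbitrary group $A$ with torsion subgroup $tA$, one has $\operatorname{Ext}(A)\cong\operatorname{Ext}(A/tA)\oplus\operatorname{Hom}(tA,\mathbb Q/\mathbb Z)$. Under (R), the groups $\operatorname{Ext}(A)$ are therefore exactly the direct sums of a divisible group and a profinite group. Using Moore spaces, every such group is $H^n(X;\mathbb Z)$ for some space $X$, for each $n\ge2$.

Theorems B(2) and C show that singular compactness is unprovable both for Whitehead groups and for the property $\nu_p=0$. These are [S3, Question 0.1], which arises from work of Eklof, and [S2, Question 4.4]. Shelah announced a consistent negative answer to the first question in [S3], but that paper defers its results on Ext, and [AGS] refers to forthcoming work on the subject. I know of no published proof. The framework of [S3] preserves GCH, whereas GCH fails in our model.

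### Method

We add a generic group and then iterate forcings that split its extensions. The main result, Theorem 6.5, says that splitting one extension splits only its integer multiples, and that limit stages split nothing further.

Splitting iterations and trees of conditions come from [S1]. The new difficulty is that our supports are uncountable, so infinitely many coordinates must be controlled at once. We do this by attaching an almost free test group to many independent copies of trees of conditions. The test groups are relatives of those in [MRS, Theorem 3.4] and of Shelah's $\lambda$-systems [EM].

### Conventions

A *character* of $G$ is a homomorphism $\chi:G\to\mathbb Q/\mathbb Z$. A *lift* of $\chi$ is a homomorphism $G\to\mathbb Q$ inducing $\chi$. Naturally in $G$, the group $\operatorname{Ext}(G)$ is the group of characters modulo those that lift. We constantly use the following fact: if $A'/A$ is free and $\chi$ is a character of $A'$, then every lift of $\chi$ on $A$ extends to a lift on $A'$.

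Stronger forcing conditions are smaller.

## 2. Proof of Theorem B

(1) The group $\operatorname{Ext}(\mathbb Q^{(\sigma)})=\operatorname{Ext}(\mathbb Q)^\sigma$ is a rational vector space of dimension at least $\sigma$. For large $\sigma$ it maps onto $D$. Apply (R) to the kernel.

(2) Let $D^{<\rho}\subseteq D^\rho$ consist of the sequences with bounded support. The constant sequences give a copy of $D$ in $D^\rho/D^{<\rho}$, and this copy is a direct summand. Hence there is a divisible group $M$ with
$$D^{<\rho}\subseteq M\subseteq D^\rho,\qquad D^\rho/M\cong D.$$
Choose $E=\mathbb Q^{(\sigma)}$ and a homomorphism $(R_\alpha)_{\alpha<\rho}:\operatorname{Ext}(E)\to D^\rho$ with image $M$.

Using (R), recursively choose cardinals
$$\theta_\alpha>2^{|E|+\rho+\sum_{\beta<\alpha}|G_\beta|},$$
$\theta_\alpha$-free groups $G_\alpha$, and epimorphisms $\pi_\alpha:G_\alpha\to E$, so that $\operatorname{Ext}(G_\alpha)$ is identified with $D$ and $\pi_\alpha^*$ with $R_\alpha$. Since $G_\alpha$ is not free, $|G_\alpha|\ge\theta_\alpha$. Thus $\nu=\sup_\alpha\theta_\alpha$ is a singular strong limit of cofinality $\rho$, and it can be made arbitrarily large.

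For $0<\alpha\le\rho$, let $H_\alpha$ be the kernel of $\sum_{\beta<\alpha}\pi_\beta:\bigoplus_{\beta<\alpha}G_\beta\to E$. The exact sequence
$$\operatorname{Ext}(E)\longrightarrow D^\alpha\longrightarrow\operatorname{Ext}(H_\alpha)\longrightarrow0$$
shows that $H_\alpha$ is Whitehead for $\alpha<\rho$. It also shows that $H=H_\rho$ satisfies $\operatorname{Ext}(H)\cong D$. Clearly $|H|=\nu$.

Suppose $A\subseteq H$ and $|A|<\theta_\alpha$, where $0<\alpha<\rho$. For $\beta\ge\alpha$, the projection of $A$ to $G_\beta$ is free. The group $A/(A\cap H_\alpha)$ embeds in the direct sum of these projections, so it is free. Subgroups of Whitehead groups are Whitehead. Hence $A\cap H_\alpha$ is Whitehead, and so is $A$. ∎

## 3. Test groups

For regular uncountable $\rho$, let $T(\rho)$ assert that there are sequences $\eta_\xi,c_\xi\in\rho^\omega$, for $\xi<\rho$, with the following properties.

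- **(T1)** For each $\xi_0<\rho$ there is $m:\xi_0\to\omega$ such that $\eta_\xi{\restriction}n\ne\eta_\zeta{\restriction}n$ whenever $\xi,\zeta<\xi_0$ are distinct and $n\ge m(\xi),m(\zeta)$.
- **(T2)** For each $u:\rho^{<\omega}\to\rho$ there is $\xi$ such that $u(\eta_\xi{\restriction}n)=c_\xi(n)$ for all $n$.

**Lemma 3.1.** If $V=L$ and there are no inaccessible cardinals, then $T(\rho)$ holds for every regular uncountable $\rho$. This remains true after any $(\omega+1)$-strategically closed set forcing.

*Proof.* By Jensen's theorems ([J]; see [EM]), there is a nonreflecting stationary set $S\subseteq\rho$ of ordinals of cofinality $\omega$, and $\diamondsuit(S)$ holds. We index our sequences by $S$. Let $\eta_\xi$ be increasing and cofinal in $\xi$.

The sequences with $\xi<\xi_0$ have pairwise disjoint tails, by induction on $\xi_0<\rho$. At a successor step, the new sequence meets each earlier one finitely. At a limit step, take a closed cofinal subset of $\xi_0$ disjoint from $S$ and treat its intervals separately. This gives (T1).

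Use $\diamondsuit(S)$ to obtain guesses $u_\xi:\xi^{<\omega}\to\xi$, and put $c_\xi(n)=u_\xi(\eta_\xi{\restriction}n)$. This gives (T2).

For preservation, let $\dot u$ name a function $\rho^{<\omega}\to\rho$. Below any given condition, build conditions $p_\sigma$ for $\sigma\in\rho^{<\omega}$ such that $p_\sigma$ decides $\dot u(\sigma)$ and each branch follows the winning strategy. Apply (T2) to the decided values, and take a lower bound along the resulting branch $\eta_\xi$. ∎

Through Theorem 7.2, we assume:

> **(H$_\mu$)** $\mu=\mu^{<\mu}\ge\aleph_2$; GCH holds at all cardinals $\ge\mu$; and $T(\rho)$ holds for all regular uncountable $\rho\le\mu$.

**Lemma 3.2.** Let $\rho\le\mu$ be an infinite regular cardinal. Let $\Delta_\xi$, for $\xi<\rho$, be nonzero integers, all equal if $\rho>\omega$. There are a free group $F$ of size $\mu$ and, for $j<\mu$, independent elements $k_j\in F$, primes $d_j$, integers $b_j$ and ordinals $\ell(j)<\rho$ such that:

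(a) for all $j_0<\mu$ and $\xi_0<\rho$, the set $\{k_j:j<j_0\text{ or }\ell(j)<\xi_0\}$ generates a direct summand of $F$;

(b) no homomorphism $h:F\to\mathbb Z$ satisfies $h(k_j)\equiv b_j\pmod{d_j}$ for all $j$;

(c) $d_j\nmid\Delta_{\ell(j)}$ for all $j$.

We call these data a *test group*. Every subset of a set in (a) also generates a direct summand.

*Proof.* Put $\rho'=\rho$ if $\omega<\rho<\mu$, and $\rho'=\omega_1$ otherwise. Let $(\eta_\zeta,c_\zeta)$ witness $T(\mu)$, and let $(\eta'_\xi,c'_\xi)$ witness $T(\rho')$. Choose distinct primes $d(n)\nmid\Delta_n$ for $n<\omega$.

Identify $\mu$ with the lexicographically ordered set $\mu\times\rho'\times\omega$. For $j=(\zeta,\xi,n)$, put $d_j=d(n)$. Let $\ell(j)$ be $n$, $\xi$ or $\zeta$ according as $\rho=\omega$, $\omega<\rho<\mu$ or $\rho=\mu$. Then (c) holds.

Let $F$ be free on symbols $z_{\zeta\xi}$, $w_{\zeta\xi n}$, $u_{\sigma,\xi}$ and $u'_{\zeta,\tau}$, where $\sigma\in\mu^{<\omega}$ and $\tau\in(\rho')^{<\omega}$. Set
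$$k_{\zeta\xi n}=z_{\zeta\xi}+u_{\eta_\zeta\restriction n,\xi}+u'_{\zeta,\eta'_\xi\restriction n}-d(n)w_{\zeta\xi n}.$$
The last terms show that these elements are independent.

(a) It suffices to consider
$$J=\{(\zeta,\xi,n):\zeta<\zeta_0\text{ or }\xi<\xi_0\text{ or }n<n_0\},$$
where $\zeta_0<\mu$, $\xi_0<\rho'$ and $n_0<\omega$. We show that every assignment of values in a group $M$ to the $k_j$, $j\in J$, extends to a homomorphism $F\to M$. Taking $M=\langle k_j:j\in J\rangle$ then gives a retraction.

Because of the variables $w$, we need only solve equation $(\zeta,\xi,n)$ modulo $d(n)M$. Take $m$ on $\zeta_0$ and $m'$ on $\xi_0$ from (T1). Give the pair $(\zeta,\xi)$ the threshold $m(\zeta)$ if $\zeta<\zeta_0$, the threshold $m'(\xi)$ if $\zeta\ge\zeta_0$ and $\xi<\xi_0$, and the threshold $n_0$ otherwise. At stage $n<\omega$, do the following.

1. For each pair with threshold $n$, choose $z_{\zeta\xi}$ to solve its equations with indices below $n$, using the Chinese remainder theorem.
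2. Set $u'_{\zeta,\tau}=0$ for $\zeta<\zeta_0$ and $\tau$ of length $n$.
3. For pairs with $\zeta<\zeta_0$ and threshold at most $n$, solve the $n$th equation using $u_{\eta_\zeta\restriction n,\xi}$. Set the other variables $u$ of length $n$ to zero.
4. For pairs with $\zeta\ge\zeta_0$, $\xi<\xi_0$ and threshold at most $n$, solve the $n$th equation using $u'_{\zeta,\eta'_\xi\restriction n}$. Set the remaining variables $u'$ of length $n$ to zero.

By (T1), different equations use different variables in steps 3 and 4. Thus all equations in $J$ are solved.

(b) Since $|\mathbb Z^{\rho'}|\le\mu$, we may use (T2) with $c_\zeta(n)\in\mathbb Z^{\rho'}$ and $c'_\xi(n)\in\mathbb Z$. Choose integers $a_n$ such that no integer is congruent to $a_n$ modulo $d(n)$ for every $n$. Put
$$b_{\zeta\xi n}=c_\zeta(n)(\xi)+c'_\xi(n)+a_n.$$
Given $h:F\to\mathbb Z$, first find $\zeta$ such that $h(u_{\eta_\zeta\restriction n,\xi})=c_\zeta(n)(\xi)$ for all $n,\xi$. Then find $\xi$ such that $h(u'_{\zeta,\eta'_\xi\restriction n})=c'_\xi(n)$ for all $n$. The congruences in (b) would give $h(z_{\zeta\xi})\equiv a_n\pmod{d(n)}$ for all $n$, a contradiction. ∎

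## 4. The forcing

Put $\kappa=\mu^+$ and $\lambda=\kappa^+$. A set is *small* if its size is at most $\mu$. Let $W$ be the rational vector space with basis $(e_\alpha)_{\alpha<\lambda}$, and let $W_\delta$ be the span of $\{e_\alpha:\alpha<\delta\}$. Write
$$A|\delta=A\cap W_\delta,\qquad C=\{0\}\cup\{\delta<\lambda:\operatorname{cf}\delta=\kappa\}.$$

### The generic group

For small subgroups of $W$, define
$$B\le A\iff A\subseteq B\text{ and }B/(A+B|\delta)\text{ is free for every }\delta\in C.$$
In particular, $B\le A$ implies that $B/A$ is free. Let $\mathbb P_0$ consist of the small subgroups $A\le0$.

**Lemma 4.1.**

(a) The relation $\le$ is transitive. The union of a continuous descending sequence in $\mathbb P_0$ of length less than $\kappa$ is a lower bound.

(b) If $A\in\mathbb P_0$ and $\delta\in C$, then $A\le A|\delta\in\mathbb P_0$. If also $B\le A|\delta$ and $B\subseteq W_\delta$, then $A+B\le A,B$ and $(A+B)|\delta=B$.

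(c) If $A\in\mathbb P_0$, $A\subseteq W_\alpha$ and $y\in e_\alpha+W_\alpha$, then $A+\mathbb Zy\le A$.

*Proof.* (a) For $A\subseteq A'\subseteq A''$,
$$(A'+A''|\delta)/(A+A''|\delta)\cong A'/(A+A'|\delta).$$
Thus each required quotient has a continuous filtration with free factors.

(b) The first assertion follows from the definition, since subgroups of free groups are free. For the second, fix $\delta'\in C$. If $\delta'\le\delta$, then $(A+B)|\delta'=B|\delta'$, and the two required quotients are $B/(A|\delta+B|\delta')$ and $A/(A|\delta)$. If $\delta'\ge\delta$, then $(A+B)|\delta'=A|\delta'+B$, and they are $0$ and $A/(A|\delta')$.

(c) The required quotient is $\mathbb Z$ for $\delta\le\alpha$ and zero otherwise. ∎

The next lemma attaches a test group to a sequence of conditions.

**Lemma 4.2.** Let $(B_j)_{j<\mu}$ be a continuous descending sequence in $\mathbb P_0$, with union $B$. Let $\delta_j<\lambda$ be strictly increasing, with $B_j\subseteq W_{\delta_j}$. Suppose $x_j\in B_{j+1}$, and some homomorphism $B_{j+1}\to\mathbb Z$ kills $B_{j+1}|\delta_j$ and sends $x_j$ to $1$.

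For any test group $F$, there is a homomorphism $\iota:F\to W$ such that:

- $\iota(k_j)=x_j$ for all $j$;
- $B^+=B+\iota(F)$ is the pushout of $B$ and $F$ over $K=\langle k_j:j<\mu\rangle$;
- $B^+\le B_j$ for all $j$;
- $\iota(F)$ lies in the rational span of the $x_j$ and the $e_\alpha$ with $\alpha\ge\sup_j\delta_j$.

*Proof.* Put $\delta^*=\sup_j\delta_j$. Extend $(k_j)$ to a basis of $\mathbb Q\otimes F$. Send $k_j$ to $x_j$, and send the other basis vectors to distinct $e_\alpha$ with $\delta^*\le\alpha<\delta^*+\mu$. By Lemma 3.2(a), $K$ is pure in $F$, so $\iota^{-1}(W_{\delta^*})=K$. This gives the pushout assertion and $B^+|\delta^*=B$.

Fix $j<\mu$ and $\delta\in C$. If $\delta\ge\delta^*$, then $\delta\ge\delta^*+\kappa$, because $\operatorname{cf}\delta^*=\mu$. In this case $B^+|\delta=B^+$.

Otherwise choose $j_1\ge j$ with $\delta\le\delta_{j_1}$. The groups $M_l=B_l+B|\delta$ form a continuous chain with free factors $B_{l+1}/(B_l+B_{l+1}|\delta)$. For $l\ge j_1$, the element $x_l$ generates a nonzero direct summand of the $l$th factor. Therefore
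$$B/M_{j_1}=F'\oplus\bigoplus_{l\ge j_1}\mathbb Zx_l$$
with $F'$ free. By the pushout description,
$$B^+/M_{j_1}\cong F'\oplus F/\langle k_l:l<j_1\rangle,$$
which is free. Since $M_{j_1}/M_j$ is free, so is $B^+/M_j$. ∎

Let $G$ denote the union of the $\mathbb P_0$-generic filter.

### The iteration

We define $\mathbb P_\gamma$ for $\gamma\le\lambda^+$ recursively. At each stage $i$ we are given a $\mathbb P_i$-name $\chi_i$ for a character of $G$. These names are arbitrary until Section 7.

A condition $p\in\mathbb P_\gamma$ consists of:

- a group $A_p\in\mathbb P_0$;
- a small support $s_p\subseteq\gamma$;
- for each $i\in s_p$, a nice $\mathbb P_i$-name $f_i^p$ for a subset of $A_p\times\mathbb Q$, such that $p{\restriction}i$ forces that $f_i^p$ is a lift of $\chi_i$ on $A_p$.

Here $p{\restriction}i$ keeps $A_p$ and the coordinates below $i$. Put $q\le p$ if $A_q\le A_p$, $s_q\supseteq s_p$, and $q{\restriction}i\Vdash f_i^q\supseteq f_i^p$ for all $i\in s_p$.

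Lifts extend across free quotients. By choosing names coordinate by coordinate, we can therefore strengthen the group of a condition or enlarge its support. Likewise, if $q\in\mathbb P_\beta$ and $q\le p{\restriction}\beta$, there is $p'\le p$ with $p'{\restriction}\beta=q$. Hence $\mathbb P_\beta$ is a complete suborder of $\mathbb P_\gamma$.

In all such recursions we choose the least suitable name in a fixed well-ordering. The name chosen at $i$ then depends only on the groups involved and the data at coordinates at most $i$.

Write $\Gamma_\gamma$ for the generic filter and $V[\gamma]$ for $V[\Gamma_\gamma]$. We record four basic facts.

**(P1)** A descending sequence of length less than $\kappa$ whose groups form a continuous chain has a lower bound, called its *union*: take unions of the groups, the supports and the named functions. Taking unions at limit stages shows that $\mathbb P_\gamma$ is $\kappa$-strategically closed. In particular, it adds no $\mu$-sequences of ground-model objects. All descending sequences constructed below take unions at limits.

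**(P2)** By (P1) and density, every small subset of $G$ lies in a member of $\Gamma_0$. Thus $G$ is $\kappa$-free.

**(P3)** The model $V[i+1]$ is a generic extension of $V[i]$ by
$$\mathbb S_i=\{(A,f):A\in\Gamma_0,\ f\text{ a lift of }\chi_i\text{ on }A\},$$
ordered by $\le$ on groups and extension of functions. Indeed, the conditions with $i$ in their support form a dense subset of $\mathbb P_i*\mathbb S_i$. The generic adds a lift $f_i$ of $\chi_i$ on all of $G$.

**(P4)** If $A_p\in\Gamma_0$ and $f_i^p\subseteq f_i$ for all $i\in s_p$, then $p\in\Gamma_\gamma$. To see this, take $q\in\Gamma_\gamma$ forcing these facts, with $A_q\le A_p$ and $s_q\supseteq s_p$. Then $q\le p$.

## 5. Trees of conditions

Fix $\gamma\le\lambda^+$. Let $N$ be an elementary submodel of a sufficiently large $H(\vartheta)$, containing the objects under discussion, such that $|N|=\kappa$, $\kappa\subseteq N$ and ${}^\mu N\subseteq N$. Then $\delta=N\cap\lambda$ belongs to $C$.

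We say that $p$ is *over* $r$ if
$$r\in N\cap\mathbb P_\gamma,\qquad p\le r,\qquad A_p|\delta=A_r,\qquad s_p\cap N=s_r.$$

**Lemma 5.1.**

(a) If $p$ is over $r$, and $r'\le r$ belongs to $N$, then some $q\le p$ is over $r'$.

(b) If $p\le r\in N$, then some $q\le p$ is over some $r'\le r$.

(c) Suppose $p$ is over $r$, $q$ is over $r'\le r$, $s_q\supseteq s_p$, and $q{\restriction}\beta\le p{\restriction}\beta$. There is $p'\le p$ over $r'$, with the same group and support as $q$, such that $p'{\restriction}\beta=q{\restriction}\beta$.

*Proof.* (a) Use the group $A_p+A_{r'}$, given by Lemma 4.1(b), and the support $s_p\cup s_{r'}$. At a common coordinate, the two lifts agree on $A_p\cap A_{r'}=A_p|\delta$, so they glue. At any other coordinate, extend the single given lift.

(b) Build an $\omega$-sequence below $p$ in which each term decides all the named functions of its predecessor. Passing to its union, we may assume that $p{\restriction}i$ decides $f_i^p$ for every $i\in s_p$.

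The group $A_p|\delta$, the set $s_p\cap N$, and the sequence of decided restrictions $f_i^p{\restriction}(A_p|\delta)$ for $i\in s_p\cap N$ all belong to $N$. By elementarity, with $p$ as witness, there is $r'\le r$ in $N$ with $A_{r'}\le A_p|\delta$ and $s_{r'}\supseteq s_p\cap N$ whose lifts extend these restrictions. Amalgamate $p$ and $r'$ as in (a).

(c) Follow $q$ below $\beta$. At $i\in s_q\setminus\beta$, extend to $A_q$ whichever of $f_i^p$ and $f_i^{r'}$ are present. If both are present, then $i\in s_r$ and they agree on $A_p\cap A_{r'}=A_r$. The glued lift extends because $A_q/(A_p+A_q|\delta)$ is free. ∎

It follows that $\mathbb P_\gamma$ has the $\lambda$-chain condition. Indeed, let $I\in N$ be a maximal antichain. By (b), elementarity and (a), every condition is compatible with a member of $I\cap N$. Hence $I\subseteq N$.

Let $v\subseteq\gamma$ with $|v|<\mu$. A *$v$-tree* is a family $(p_t)_{t\in\mathbb Z^v}$ of conditions with a common group and a common support, such that
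$$t{\restriction}i=t'{\restriction}i\ \Longrightarrow\ p_t{\restriction}i=p_{t'}{\restriction}i\qquad(i\le\gamma).$$
It is *below* or *over* $r$ if all its members are. A *refinement* is a $v$-tree $(p'_t)$ with $p'_t\le p_t$ for all $t$.

**Lemma 5.2.** Let $\mathcal T$ be a $v$-tree over $r$.

(a) For every $r'\le r$ in $N$, the tree $\mathcal T$ has a refinement over $r'$.

(b) For every dense open set, $\mathcal T$ has a refinement over some $r'\le r$ all of whose members lie in that set.

(c) Suppose $\mathcal T$ has a property $\Phi$ definable in $H(\vartheta)$ from parameters in $N$. For every $\delta'\in C$ with $A_r\subseteq W_{\delta'}$ and every small $w\subseteq\gamma$, there is a tree below $r$ with property $\Phi$ whose group $A$ and support $s$ satisfy
$$A|\delta'=A_r,\qquad s\cap w\subseteq s_r.$$

We call a tree obtained from (c) a *copy* of $\mathcal T$.

*Proof.* Suppose $q\le p_{t_0}$ is over $r'\le r$. Put $p'_{t_0}=q$. For $t\ne t_0$, let $\beta$ be the first coordinate where $t$ and $t_0$ differ, and obtain $p'_t$ by applying Lemma 5.1(c) to $p_t,q,\beta$. Our convention on choosing names ensures that $(p'_t)$ is a tree. It is a refinement over $r'$.

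Together with Lemma 5.1(a), this proves (a). For (b), use Lemma 5.1(b) and repeat the construction for each $t_0$, taking unions at limits. There are at most $\mu^{<\mu}=\mu$ steps, and $N$ is closed under $\mu$-sequences.

If (c) failed, elementarity would give a counterexample $(\delta',w)\in N$. But then $\delta'<\delta$ and $w\subseteq N$, so $\mathcal T$ itself meets the requirements. ∎

## 6. No unintended splittings

Fix $\beta_0<\gamma\le\lambda^+$, a $\mathbb P_{\beta_0}$-name $\chi$ for a character of $G$, and a condition $r^*\in\mathbb P_\gamma$ forcing that $g$ is a lift of $\chi$. Take $N$ containing these objects.

### Adjusters and switches

Let $v\subseteq s_r$. A *$v$-adjuster over $r$* is a $v$-tree $(p_t)$ over $r$, with group $A$, together with an element $y\in A$ such that:

- **(A1)** some homomorphism $A\to\mathbb Z$ kills $A_r$ and sends $y$ to $1$;
- **(A2)** $p_t{\restriction}i\Vdash\lfloor f_i^{p_t}(y)\rfloor=t(i)$ for all $t$ and all $i\in v$;
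- **(A3)** each $p_t$ forces a value $a(t)$ for $g(y)$.

An adjuster thus lets us choose successively any permissible values of $f_i(y)$, $i\in v$, and then tells us $g(y)$.

A refinement over $r'\le r$ is again an adjuster. To check (A1), extend the given homomorphism by zero on $A_{r'}$, and then across the remaining free quotient.

**Lemma 6.1.** Every $r'\le r^*$ in $N$ has an extension $r\in N$ with the following property. There is an increasing sequence $(v_j)_{j<\mu}$ of sets of size less than $\mu$, with union $s_r$, and a $v_j$-adjuster over $r$ for every $j$.

*Proof.* First fix $v\subseteq s_{r'}$ of size less than $\mu$. Put $y=e_\delta$, where $\delta=N\cap\lambda$. Extend $r'$ to the group $A_{r'}+\mathbb Zy$ by letting $f_i^{p_t}(y)$ be the member of the coset $\chi_i(y)$ with integer part $t(i)$. For $i\notin v$, use integer part $0$. This is a tree over $r'$ satisfying (A1) and (A2). Lemma 5.2(b) gives (A3), over an extension of $r'$.

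Repeat this along a descending sequence $(r_j)_{j<\mu}$ of members of $N$, which we may assume have nonempty supports. Enumerate $s_{r_j}$ as $\{i_{j,\alpha}:\alpha<\mu\}$, and at step $j$ use $v_j=\{i_{l,\alpha}:l,\alpha<j\}$. Let $r$ be the union. By Lemma 5.2(a), all the adjusters have refinements over $r$. ∎

Let $\beta_0\le\beta<\gamma$. A *$\beta$-switch* consists of two conditions $p^0,p^1\le r^*$ with the same group and support, an element $x$ of that group, and distinct rationals $a^0,a^1$, such that
$$p^0{\restriction}\beta=p^1{\restriction}\beta,\qquad p^\varepsilon\Vdash g(x)=a^\varepsilon.$$
Its *gap* $a^1-a^0$ is an integer, since the common restriction decides $\chi(x)$.

We regard a switch as a $\{\beta\}$-tree, using the parity of $t(\beta)$ as $\varepsilon$. It is *silent* if $\beta$ is outside its support, or if $p^0{\restriction}\beta$ forces $f_\beta^{p^0}(x)=f_\beta^{p^1}(x)$. Every $(\beta+1)$-switch is a silent $\beta$-switch.

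### Assembling the trees

A *configuration below $r$* consists of a test group $F$, a sequence $(\mathcal T_\alpha)_{\alpha<\mu}$ of trees below $r$, and elements $x_j$ for $j<\mu$. Writing $A_\alpha$ and $s_\alpha$ for the group and support of $\mathcal T_\alpha$, we require:

- **(C1)** For each $\alpha>0$ there is $\delta(\alpha)\in C$ such that all earlier groups lie in $W_{\delta(\alpha)}$ and $A_\alpha|\delta(\alpha)=A_r$. Also, $s_\alpha\cap s_{\alpha'}=s_r$ for $\alpha\ne\alpha'$.
- **(C2)** Certain trees with $\alpha>0$, listed in increasing order as $\mathcal Y_j$ for $j<\mu$, have index sets $u_j\subseteq s_r$ and elements $y_j$ satisfying (A1) and (A2). All other trees are switches.
- **(C3)** $x_j=y_j+x'_j$, where $x'_j$ lies in the sum of the groups of the switches preceding $\mathcal Y_j$.
- **(C4)** For each $i\in s_r$, the set $\{k_j:i\notin u_j\}$ generates a direct summand of $F$.

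We will always obtain (C1) by successively choosing copies.

By Lemma 4.1, the partial sums of the $A_\alpha$ form a continuous descending sequence. Their union $B$ is the sum of the $A_\alpha$ amalgamated over $A_r$.

Let $B_0=A_r$, let $B_{j+1}$ be the partial sum through $\mathcal Y_j$, and take unions at limits. Let $\delta_j$ be the ordinal that (C1) assigns to $\mathcal Y_j$. Then $B_{j+1}|\delta_j$ is the sum of the groups preceding $\mathcal Y_j$. By (A1) and (C3), Lemma 4.2 applies. We obtain $\iota:F\to B^+$ with $\iota(k_j)=x_j$, and $B^+\le A_\alpha$ for every $\alpha$.

When $B^+\in\Gamma_0$, fix in $V[\beta_0]$ a lift $h_0$ of $\chi\circ\iota$ on the free group $F$. If also $r^*\in\Gamma_\gamma$, then
$$g\circ\iota-h_0\in\operatorname{Hom}(F,\mathbb Z).\tag{1}$$

**Lemma 6.2.** Given a configuration, there is a procedure that selects one member of each tree, choosing the $i$th coordinate of its index in $V[i]$, with these properties.

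(a) At stage $i$, the $i$-switches may be set by any rule in $V[i]$.

(b) The other choices at stage $i$ depend on these settings only through the values of the selected $i$th lifts at the elements $x'_j$.

(c) Whatever rules are used, some condition $q$ with group $B^+$ forces that all selected members belong to $\Gamma_\gamma$.

*Proof.* We define the choices and $q$ together by recursion. The support of $q$ is $\bigcup_\alpha s_\alpha$. By (P1), each partial index chosen before stage $i$ belongs to $V$. It determines the restriction to $i$ of the member being selected. Inductively, $q{\restriction}i$ forces all these restrictions into $\Gamma_i$.

Work in $V[i]$ below $q{\restriction}i$, and set the $i$-switches.

If $i\notin s_r$, at most one tree has $i$ in its support. If there is one, extend its selected lift to $B^+$ and let $f_i^q$ name the result.

Suppose $i\in s_r$. The selected $i$th lifts are now determined on all switches and on those $\mathcal Y_j$ with $i\notin u_j$. They agree on $A_r$, so they glue to a lift $f$. By (C4), there is a lift $h$ of $\chi_i\circ\iota$ on $F$ such that
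$$h(k_j)=f(x_j)\qquad\text{whenever }i\notin u_j.$$
Choose $h$ as a fixed function of these prescribed values. For $i\in u_j$, choose the $i$th coordinate of the index $t_j$ of $\mathcal Y_j$ to be
$$t_j(i)=\lfloor h(k_j)-f(x'_j)\rfloor.$$
The number $h(k_j)-f(x'_j)$ belongs to the coset $\chi_i(y_j)$. By (A2), it is therefore the value of the selected lift at $y_j$.

All the selected lifts now glue to a lift on $B$ that takes each $x_j$ to $h(k_j)$. By the pushout property, this lift and $h$ extend to a lift on $B^+$. Let $f_i^q$ name it.

At every coordinate, $q$ extends all the selected lifts. Thus (P4) maintains the induction at both successor and limit stages, and gives (c). ∎

We apply this first with one switch, and then with many.

**Lemma 6.3.** Let $\beta_0\le\beta<\gamma$. Suppose $r,r_0\in N$, $r\le r^*$, $r\le r_0$ and $s_{r_0}\subseteq\beta+1$. Let $(v_j)_{j<\mu}$ increase to $s_{r_0}$. Suppose that for each $j$ there is a $v_j$-tree over $r_0$ satisfying (A1), (A2) and

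- **(A3′)** for every $t$ there is a rational $a(t)$ such that all common extensions of $p_t$ and $r$ force $g(y)=a(t)$.

Then there is no silent $\beta$-switch below $r$.

*Proof.* Suppose $(p^0,p^1,x,a^0,a^1)$ is one, with gap $\Delta$. Take a test group with $d_j\nmid\Delta$ for all $j$. Choose integers $m_j$ such that $m_j\Delta\equiv b_j\pmod{d_j}$.

Form a configuration below $r_0$ that starts with this switch and continues with copies $\mathcal Y_j$ of the given trees. Put $u_j=v_j$ and $x'_j=m_jx$. Lemma 3.2(a) gives (C4). Write $a_j(t)$ for the values supplied by (A3′) for $\mathcal Y_j$.

All indices $t_j$ are complete after stage $\beta$. By silence and Lemma 6.2(b), they do not depend on the setting of the switch. In $V[\beta]$ we can therefore define
$$\varphi^\varepsilon(k_j)=a_j(t_j)+m_ja^\varepsilon-h_0(k_j)\qquad(\varepsilon=0,1).$$
These two assignments cannot both extend to homomorphisms $F\to\mathbb Z$, since their difference would contradict Lemma 3.2(b). Set the switch to an $\varepsilon$ for which $\varphi^\varepsilon$ does not extend.

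The condition from Lemma 6.2 forces $p^\varepsilon$, and hence $r$, into the generic filter. It therefore forces that the homomorphism (1) extends $\varphi^\varepsilon$, a contradiction. ∎

**Lemma 6.4.** Suppose $\gamma$ is a limit ordinal of cofinality $\rho\le\mu$. There are $r'\le r^*$ in $N$ and $\beta\in N\cap[\beta_0,\gamma)$ such that no $\beta$-switch is over any $r''\le r'$.

*Proof.* Suppose not. Take an increasing cofinal sequence $(\gamma_\xi)_{\xi<\rho}$ in $\gamma$, with all terms in $N$ and at least $\beta_0$. Along a descending sequence of conditions in $N$, obtain a $\gamma_\xi$-switch $\mathcal S_\xi$ over the $(\xi+1)$st condition.

Apply Lemma 6.1 below the union of this sequence, obtaining $r$, sets $v_j$ and adjusters. Refine all the switches to be over $r$. If $\rho>\omega$, pass to a cofinal subsequence on which their gaps are equal. Take a test group from Lemma 3.2 for the resulting gaps $\Delta_\xi$.

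Build a configuration below $r$ in consecutive blocks indexed by $j<\mu$. Block $j$ consists of $d_j-1$ copies of $\mathcal S_{\ell(j)}$, with the same two forced values, followed by a copy $\mathcal Y_j$ of the $v_j$-adjuster. In $\mathcal Y_j$, keep only the indices that vanish outside
$$u_j=v_j\cap\gamma_{\ell(j)}.$$
Let $x'_j$ be the sum of the distinguished elements of the switches in this block.

For $i\in s_r$, choose $j_0,\xi_0$ with $i\in v_{j_0}$ and $i<\gamma_{\xi_0}$. Then $i\notin u_j$ implies $j<j_0$ or $\ell(j)<\xi_0$. Thus (C4) holds.

The switches in block $j$ are set at stage $\gamma_{\ell(j)}$, when $t_j$ is already complete. Let $a^0$ be their first value. If exactly $m$ of them are set to $1$, the selected conditions will give
$$g(x_j)-h_0(k_j)=\bigl[a_j(t_j)+(d_j-1)a^0-h_0(k_j)\bigr]+m\Delta_{\ell(j)}.$$
If the bracket is an integer, choose $0\le m<d_j$ so that the right side is congruent to $b_j$ modulo $d_j$. This is possible by Lemma 3.2(c). Otherwise choose $m=0$.

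Below the condition from Lemma 6.2, all the brackets are integers, by (1). The homomorphism (1) belongs to $V$ by (P1), and it contradicts Lemma 3.2(b). ∎

**Theorem 6.5.**

(a) If $\chi\in V[\beta]$ is a character of $G$, every lift of $\chi$ in $V[\beta+1]$ has the form $mf_\beta+h$, where $m\in\mathbb Z$ and $h\in\operatorname{Hom}(G,\mathbb Q)\cap V[\beta]$.

(b) If $\gamma$ is a limit ordinal and $\chi\in V[\beta_0]$ for some $\beta_0<\gamma$, every lift of $\chi$ in $V[\gamma]$ belongs to $V[\beta]$ for some $\beta<\gamma$.

*Proof.* For $g$ and $r^*$ as above, it suffices to find $r\le r^*$ forcing the conclusion.

(a) Take $\beta_0=\beta$ and $\gamma=\beta+1$. Obtain $r$ from Lemma 6.1, with $\beta\in s_r$. By Lemma 6.3 with $r_0=r$, there is no silent $\beta$-switch below $r$.

Work in $V[\beta]$ with $r{\restriction}\beta\in\Gamma_\beta$. Consider two extensions of $(A_r,f_\beta^r)$ in $\mathbb S_\beta$ that give $f_\beta(x)$ the same value. They cannot decide $g(x)$ differently. Otherwise, take a condition below $r{\restriction}\beta$ that forces this and whose group is below both their groups. Extending the two lifts to that group gives a silent switch below $r$.

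Fix $A\in\Gamma_0$ with $A\le A_r$ and $A/A_r$ of rank at least two. By the previous paragraph, every lift $f$ on $A$ extending $f_\beta^r$ decides $g{\restriction}A$. Call the decided homomorphism $\Lambda(f)$. Its value at $x$ depends only on $x$ and $f(x)$.

Fix one such $f$. For $\varphi\in\operatorname{Hom}(A/A_r,\mathbb Z)$, put
$$R(\varphi)=\Lambda(f+\varphi)-\Lambda(f)\in\operatorname{Hom}(A,\mathbb Z).$$
The difference $R(\varphi)-R(\psi)$ vanishes on $\ker(\varphi-\psi)$, so it is a rational multiple of $\varphi-\psi$. In particular, $R(\varphi)=m_\varphi\varphi$ for nonzero $\varphi$. If $\varphi$ and $\psi$ are independent, it follows that $m_\varphi=m_\psi$. As the rank is at least two, all the $m_\varphi$ have a common value $m_A$. Taking $\varphi$ surjective shows that $m_A\in\mathbb Z$.

Thus there is a unique pair $(m_A,h_A)$ such that $\Lambda(f')=m_Af'+h_A$ for every lift $f'$ on $A$ extending $f_\beta^r$. Each such $f'$ extends to any $A'\le A$ in $\Gamma_0$. Uniqueness therefore gives $m_{A'}=m_A$ and $h_{A'}\supseteq h_A$. The common value $m$ and the union $h$ of the $h_A$ are as required.

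(b) We find $r\le r^*$ and $\beta\in[\beta_0,\gamma)$ such that there is no $(\beta+1)$-switch below $r$.

If $\operatorname{cf}\gamma>\mu$, take $r$ from Lemma 6.1 and choose $\beta\ge\beta_0$ bounding $s_r$. Apply Lemma 6.3 with $r_0=r$.

If $\operatorname{cf}\gamma\le\mu$, take $r',\beta$ from Lemma 6.4, and then take $r\le r'$ from Lemma 6.1. Let $p_t$ be a member of one of the resulting adjusters, forcing $g(y)=a(t)$. We claim that every common extension of $p_t{\restriction}(\beta+1)$ and $r$ forces the same value.

Otherwise some common extension $q$ forces a different value. Enlarge its support to contain $s_{p_t}$. By Lemma 5.1(b), we may assume that $q$ is over some $r''\le r$. Lemma 5.1(c) gives $p'\le p_t$ over $r''$, with the same group and support as $q$, agreeing with $q$ below $\beta+1$. Then $(p',q)$ is a $\beta$-switch over $r''$, contrary to the choice of $r'$.

Hence the adjusters, restricted to $\beta+1$, satisfy the hypotheses of Lemma 6.3 with $r_0=r{\restriction}(\beta+1)$. Again there is no $(\beta+1)$-switch below $r$.

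In either case, $r$ forces
$$g(x)=a\iff\exists p\le r\ \bigl(p{\restriction}(\beta+1)\in\Gamma_{\beta+1}\text{ and }p\Vdash g(x)=a\bigr).$$
Indeed, two witnesses for different values could be strengthened to have the same group, the same support and the same restriction to $\beta+1$. They would then form a $(\beta+1)$-switch below $r$. The displayed equivalence defines $g$ in $V[\beta+1]$. ∎

## 7. Proofs of Theorems A and C

Fix $\sigma<\mu$ and put $E=W_\sigma$. Let $\pi:G\to E$ be the coordinate projection. It is surjective by Lemma 4.1(c) and density. The group $\operatorname{Ext}(E)$ is the same in $V$ and in every $V[\gamma]$.

**Lemma 7.1.** In $V[0]$, the map $\pi^*:\operatorname{Ext}(E)\to\operatorname{Ext}(G)$ is injective.

*Proof.* By the long exact sequence, it suffices to show that $\operatorname{Hom}(\ker\pi,\mathbb Z)=0$. Suppose $B_0\in\mathbb P_0$ forces that $g:\ker\pi\to\mathbb Z$ is a homomorphism with $g(x)=\Delta\ne0$, where $x\in B_0$ and $\pi(x)=0$. Take a test group with $d_j\nmid\Delta$ for all $j$.

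Build a continuous descending sequence $(B_j)_{j<\mu}$. At step $j$, choose $\delta_j\in C$ above $\sigma$ with $B_j\subseteq W_{\delta_j}$. Put $y_j=e_{\delta_j}$, and let $B_{j+1}\le B_j+\mathbb Zy_j$ decide $g(y_j)$. Choose $m_j$ so that $x_j=y_j+m_jx$ is forced to satisfy $g(x_j)\equiv b_j\pmod{d_j}$.

The quotient $B_{j+1}/(\mathbb Zy_j+B_{j+1}|\delta_j)$ is free, so Lemma 4.2 applies. Its last clause shows that $B^+$ forces $\iota(F)\subseteq\ker\pi$. Then $g\circ\iota$, which lies in $V$ by (P1), contradicts Lemma 3.2(b). ∎

**Theorem 7.2.** Assume (H$_\mu$). Let $E=\mathbb Q^{(\sigma)}$ with $\sigma<\mu$, and let $U\subseteq\operatorname{Ext}(E)$ be a subgroup. There is a $\mu^+$-strategically closed forcing of size at most $\mu^{+++}$ that adds a $\mu^+$-free group $G$ of size at most $\mu^{++}$ and an epimorphism $\pi:G\to E$ such that $\pi^*$ is surjective with kernel $U$.

*Proof.* Put $D=\operatorname{Ext}(E)/U$. This group is divisible, hence injective in every extension. Let $X_\gamma$ be the group of characters of $G$ in $V[\gamma]$, and let $Y_\gamma$ consist of those that lift in $V[\gamma]$.

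Together with the iteration, we choose names for homomorphisms $\Theta_\gamma:X_\gamma\to D$ in $V[\gamma]$. They will extend one another, and $\Theta_\gamma$ will vanish on $Y_\gamma$. We always choose $\chi_\gamma\in\ker\Theta_\gamma$.

By Lemma 7.1 and injectivity of $D$, choose $\Theta_0$ vanishing on $Y_0$ such that
$$\Theta_0(\psi\circ\pi)=[\psi]+U\tag{2}$$
for every character $\psi$ of $E$.

Theorem 6.5(a) gives
$$X_\beta\cap Y_{\beta+1}=Y_\beta+\mathbb Z\chi_\beta\subseteq\ker\Theta_\beta.$$
We can therefore extend $\Theta_\beta$ by zero on $Y_{\beta+1}$, and then to $X_{\beta+1}$ by injectivity. At a limit $\gamma$, Theorem 6.5(b) gives
$$Y_\gamma\cap\bigcup_{\beta<\gamma}X_\beta=\bigcup_{\beta<\gamma}Y_\beta,$$
so we can extend $\bigcup_{\beta<\gamma}\Theta_\beta$ in the same way.

By the $\lambda$-chain condition and (H$_\mu$), each $\mathbb P_\gamma$ has size at most $\lambda^+$ and has at most $\lambda^+$ nice names for characters. Every character in $V[\lambda^+]$ appears at an earlier stage. Use bookkeeping to consider each such name $\chi$ at some later stage $\beta$. Let $\chi_\beta=\chi$ if $\Theta_\beta(\chi)=0$, and let $\chi_\beta=0$ otherwise.

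At the end, $\ker\Theta_{\lambda^+}=Y_{\lambda^+}$. By (2), $\Theta_{\lambda^+}$ induces an isomorphism $\operatorname{Ext}(G)\cong D$ under which $\pi^*$ is the quotient map. ∎

**Proof of Theorem A.** Start with a model of $V=L$ without inaccessible cardinals. Define a full-support iteration $(\mathbb R_\alpha)_{\alpha\in\mathrm{Ord}}$. At stage $\alpha$, consider a cardinal $\sigma$ and a name for a subgroup $U\subseteq\operatorname{Ext}(\mathbb Q^{(\sigma)})$. Use the global well-ordering to ensure that every such pair, from every stage, is considered unboundedly often. If a name no longer denotes such a subgroup, use $U=0$.

Let
$$\mu_\alpha=\Bigl(\aleph_0+|\alpha|+\sigma+|\mathbb R_\alpha|+\sup_{\beta<\alpha}\mu_\beta^{+++}\Bigr)^{++}.$$
Counting names and applying Lemma 3.1 shows that (H$_{\mu_\alpha}$) holds after $\mathbb R_\alpha$. Force with the poset from Theorem 7.2.

We use two standard facts about iterations; see [C] and [Re]. Full-support iterations preserve strategic closure. An $\mathrm{Ord}$-length iteration whose tails are increasingly strategically closed preserves ZFC, and every set in its extension appears at a set stage.

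The tail after stage $\alpha$ adds no sequences of length $\mu_\alpha^{++}$. It therefore changes neither the characters nor the lifts of the group added at that stage, and the conclusion of Theorem 7.2 persists. Every pair $(\sigma,U)$ in the final model is treated at arbitrarily late stages. Hence (R) holds there whenever $E$ is a rational vector space.

Now let $E$ be any torsion-free group and $U\subseteq\operatorname{Ext}(E)$. Put $E'=\mathbb Q\otimes E$, and let $U'$ be the preimage of $U$ under the surjection $\operatorname{Ext}(E')\to\operatorname{Ext}(E)$. Obtain $\pi:G'\to E'$ for $U'$ and $\theta$, and put $G=\pi^{-1}(E)$. Then $G$ is $\theta$-free and $G'/G\cong E'/E$.

The image of $\operatorname{Ext}(E'/E)$ in $\operatorname{Ext}(E')$ lies in $U'$. Thus $\operatorname{Ext}(G'/G)\to\operatorname{Ext}(G')$ is zero, and naturally
$$\operatorname{Ext}(G)\cong\operatorname{Ext}(G')\cong\operatorname{Ext}(E')/U'\cong\operatorname{Ext}(E)/U.$$
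This proves (R). ∎

**Proof of Theorem C.** In the ground model, choose $M$ as in Section 2 for $D=\mathbb Q/\mathbb Z$ and $\rho=\omega$. Since $\operatorname{Ext}(\mathbb Q)$ has dimension $2^{\aleph_0}$, there is a homomorphism $(R_n)_{n<\omega}:\operatorname{Ext}(\mathbb Q)\to D^\omega$ with image $M$. No countable sequences are added, so these objects keep their properties.

At stage $n<\omega$ of the iteration, use $\sigma=1$ and $U=\ker R_n$. Inductively, $|\mathbb R_n|<\aleph_\omega$, and so $\sup_n\mu_n=\aleph_\omega$. Each $\mu_n$ remains a cardinal satisfying $2^{<\mu_n}=\mu_n$. Their supremum is therefore $\aleph_\omega$ in the final model, and it is a strong limit.

Apply the construction of Section 2 to the groups $G_n$ added at these stages, with $\theta_n=\mu_n^+$. It gives the required group of size $\aleph_\omega$. ∎

## 8. A large cardinal obstruction

Some restriction on large cardinals in our model is necessary, as a standard tree argument shows.

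**Proposition 8.1.** If $\kappa$ is strongly compact, $G$ is torsion-free and $\nu_p(G)\ge\kappa$, then $\nu_p(G)$ is a power of two. In particular, $\mathbb Z(p^\infty)^{(\kappa)}$ is not of the form $\operatorname{Ext}(G)$.

*Proof.* Call $\varphi:G\to\mathbb Z/p$ *integral* if it is the reduction of a homomorphism to $\mathbb Z$. Then $\nu_p(G)$ is the codimension of the integral maps in $\operatorname{Hom}(G,\mathbb Z/p)$. By strong compactness, a nonintegral map is already nonintegral on a subgroup of size less than $\kappa$.

Let $\theta$ be the least size of a pure subgroup $H$ such that every map vanishing on $H$ is integral. Then $\nu_p(G)\le2^\theta$, so $\theta\ge\kappa$. By minimality, we can build a continuous chain $(H_i)_{i<\theta}$ of pure subgroups of size less than $\theta$, and maps $\varphi_i$ that vanish on $H_i$ and are nonintegral on $H_{i+1}$.

Choose a basis of $G/pG$ adapted to this chain. For $\eta\in2^\theta$, let $\varphi_\eta$ equal $\eta(i)\varphi_i$ on the basis elements added at step $i$, and let it vanish on the remaining basis elements. If $\eta$ and $\eta'$ first differ at $i$, then $\varphi_\eta-\varphi_{\eta'}=\pm\varphi_i$ on $H_{i+1}$, so this difference is nonintegral. Hence $\nu_p(G)=2^\theta$. ∎
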